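\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\varepsilon}

\begin{document}

\title{A Short Proof of the Lower Estimate on Pull-in Distances\\ in Nonlinear Eigenvalue Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cowan and Ghoussoub proved a lower bound for the $L^\infty$-norm of the extremal solution $u^*$ of $-\Delta u=\lambda f(x)F(u)$, a quantity known in MEMS models as the \emph{pull-in distance}. We obtain their theorem from one observation: if $u^*$ were too small, then $(1+\E)u^*$ would be a supersolution for a parameter larger than the extremal one. The proof needs no eigenfunction, stability theory, implicit function theorem or bifurcation theorem. It also removes the profile $f$ from the estimate. For strictly convex $F$, the resulting constant is optimal in every dimension.
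\end{abstract}

\section{Introduction}

This note concerns the Dirichlet problem
\[
\left\{\begin{array}{rcll}
-\Delta u&=&\lambda f(x)F(u)&\hbox{in }\Omega,\\
u&=&0&\hbox{on }\partial\Omega,
\end{array}\right.\tag{$P_{\lambda,f}$}
\]
on a smooth bounded domain $\Omega\subset\IR^N$, with $\lambda>0$. The \emph{permittivity profile} $f\ge0$ is bounded, H\"older continuous and not identically zero. The function $F$ is smooth, increasing and convex on an interval $[0,a_F)$, and $F(0)=1$. It is either \emph{regular}, meaning that $a_F=\infty$ and $F(t)/t\to\infty$ as $t\to\infty$, or \emph{singular}, meaning that $a_F=1$ and $F(t)\to\infty$ as $t\nearrow1$.

A weak solution $u\in H^1_0(\Omega)$ is called \emph{classical} when $\|u\|_{L^\infty}<a_F$. By elliptic regularity it then lies in $C^2(\Omega)\cap C(\overline\Omega)$. The \emph{extremal parameter} is
\[
\lambda^*:=\sup\{\lambda>0:\ (P_{\lambda,f})\hbox{ has a classical solution}\}.
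\]
We recall that $0<\lambda^*<\infty$, that each $\lambda\in(0,\lambda^*)$ admits a minimal classical solution $u_\lambda\ge0$, and that these increase, as $\lambda\nearrow\lambda^*$, to a weak solution $u^*$ of $(P_{\lambda^*,f})$; see \cite{BCMR,GG}. This is the \emph{extremal solution}. For $F(u)=(1-u)^{-2}$ the problem describes the membrane of an electrostatic MEMS device \cite{P}. There $\lambda^*$ is called the pull-in voltage and $\|u^*\|_{L^\infty}$ the \emph{pull-in distance}.

The main theorem of Cowan and Ghoussoub \cite[Theorem 2.1]{CG} bounds the pull-in distance from below for all such $F$, $f$ and $\Omega$. They first test the equation in two ways to get two upper bounds on $\lambda^*$ in terms of the first Dirichlet eigenvalue $\lambda_1(\Omega)$. They then prove that $\lambda_1(\Omega)\le\lambda^*\|fF'(u^*)\|_{L^\infty}$, using the branch of unstable solutions supplied by the Crandall--Rabinowitz theory \cite{CR}.

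Standard arguments about turning points already shorten that proof. Stability of the minimal solutions and the implicit function theorem show that $-\Delta-\lambda^*fF'(u^*)$ has first eigenvalue zero when $u^*$ is classical. If $\psi>0$ is a corresponding eigenfunction, then Green's formula gives the familiar identity
\[
\int_\Omega f\,\big(F(u^*)-u^*F'(u^*)\big)\,\psi\,dx=0,
\]
from which Theorem \ref{main} below can also be deduced. That route still depends on the spectral theory of the linearized operator and on the continuation of the minimal branch. The proof given here uses neither. It consists of the mean value theorem for $F$ and the monotone iteration by which the solutions $u_\lambda$ are constructed in the first place.

The tools are old. Monotone iteration for this class of problems goes back at least to Keller and Cohen \cite{KC}, and the comparison of a solution with its constant multiples is basic to Krasnosel'skii's theory of concave operators \cite{K}. Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR} turn a solution into a supersolution for a \emph{smaller} parameter by composing it with a concave function. For singular nonlinearities, Luo, Ye and Zhou \cite{LYZ} do this with a constant factor less than $1$. Constant multiples of $u_\lambda$ also appear in the bounds on $\lambda^*$ of Aghajani and Tehrani \cite{AT}. As for later estimates on $u^*$, Aghajani, Tehrani and Ghoussoub \cite{ATG} derive bounds from pointwise estimates on supersolutions. In a radial model of turbulent jets, Czemerinski, Mikheyenko, Tannas and Yao \cite{CMTY} bound $u^*(0)$ from below by producing, as we do, a solution beyond $\lambda^*$; their construction is by ODE perturbation and shooting. Our contribution is the observation that a constant factor slightly greater than $1$ suffices for the whole of \cite[Theorem 2.1]{CG}.

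The paper is organized as follows. Section 2 contains the theorem, its applications and its complete proof. Section 3, which is not needed for that proof, shows that the constant obtained cannot be improved. The upper estimates and the other results of \cite{CG} are not treated here.

We close with some notation. Following \cite{CG}, we put
\[
B_F:=\sup_{0<t<a_F}\frac{t}{F(t)}\in(0,\infty),\qquad
C_F:=\int_0^{a_F}\frac{dt}{F(t)}\in(0,\infty],
\]
with the convention $1/\infty=0$. We write $\phi_\Omega$ for the positive first Dirichlet eigenfunction of $-\Delta$ with $\int_\Omega\phi_\Omega\,dx=1$. It is needed only to state the estimate of \cite{CG}. Since $F'(t)\to\infty$ as $t\nearrow a_F$, we may define
\[
(F')^{-1}(z):=\min\{t\in[0,a_F):\ F'(t)\ge z\}.
\]
This function is nondecreasing and vanishes for $z<F'(0)$. It is the usual inverse on $[F'(0),\infty)$ when $F$ is strictly convex.

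\section{The lower estimate for the $L^\infty$-norm of the extremal solution}

We shall prove the following statement. The inequality between the two outer terms of (\ref{estimate}) is the theorem of Cowan and Ghoussoub.

\begin{thm}\label{main}
Let $F$ be a regular or a singular nonlinearity, and let the extremal solution $u^*$ of $(P_{\lambda,f})$ be classical. Then
\begin{equation}\label{estimate}
\|u^*\|_{L^\infty}\ \ge\ (F')^{-1}\Big(\frac1{B_F}\Big)\ \ge\
(F')^{-1}\left(\max\left\{\frac1{B_F}\frac{\inf_\Omega f}{\sup_\Omega f},\
\frac1{C_F}\frac{\int_\Omega f\phi_\Omega\,dx}{\sup_\Omega f}\right\}\right).
\end{equation}
\end{thm}

We first record what this says for the model nonlinearities. The constants found in \cite{CG} for $f\equiv1$ turn out to be valid for every profile.

\begin{cor}\label{models}
For every $N$, $\Omega$ and $f$ as above, the following hold.
\begin{enumerate}
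\item If $F(u)=(1-u)^{-p}$ with $p>0$, then $\|u^*\|_{L^\infty}\ge\frac1{p+1}$. In particular, the pull-in distance in the MEMS model is at least $\frac13$.
\item If $F(u)=(1+u)^p$ with $p>1$, then $\|u^*\|_{L^\infty}\ge\frac1{p-1}$.
\item If $F(u)=e^u$, then $\|u^*\|_{L^\infty}\ge1$.
\end{enumerate}
\end{cor}

Indeed, in each case the stated constant is the point $\tau$ where $t/F(t)$ is largest, and at this point $F'(\tau)=F(\tau)/\tau=1/B_F$. If $u^*$ is not classical, then $\|u^*\|_{L^\infty}=a_F$ and there is nothing to prove. By comparison, for $F(u)=e^u$ the last term of (\ref{estimate}) is zero whenever $\inf_\Omega f=0$, as happens for the profiles $|x|^\alpha$, $\alpha>0$, on the unit ball.

The only fact about the equation that we need is the classical supersolution principle \cite{KC}. We include its proof.

\begin{prop}\label{super}
Let $\lambda>0$. Suppose that $v\in C^2(\Omega)\cap C(\overline\Omega)$ satisfies $v\ge0$, $\|v\|_{L^\infty}<a_F$ and $-\Delta v\ge\lambda fF(v)$ in $\Omega$. Then $\lambda\le\lambda^*$.
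\end{prop}

\begin{proof}
Let $w_0=0$, and let $w_{n+1}$ solve $-\Delta w_{n+1}=\lambda fF(w_n)$ with zero boundary values. Since $F$ is positive and increasing, the maximum principle gives $0\le w_n\le w_{n+1}\le v$ by induction. Put $w:=\lim w_n$. By bounded convergence, $fF(w_n)\to fF(w)$ in $L^2(\Omega)$. Hence $w_n\to w$ in $H^1_0(\Omega)$, and $w$ solves $(P_{\lambda,f})$. It is classical because $0\le w\le v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M:=\|u^*\|_{L^\infty}<a_F$. The first inequality in (\ref{estimate}) says that $B_FF'(M)\ge1$. If it fails, we can choose $\E>0$ so small that
\[
(1+\E)M<a_F\qquad\hbox{and}\qquad q:=B_F\,F'\big((1+\E)M\big)<1 .
\]
Let $v:=(1+\E)u^*$. The derivative $F'$ is nonnegative and nondecreasing, and $u^*\le B_FF(u^*)$ by the definition of $B_F$. The mean value theorem therefore gives
\[
F(v)\le F(u^*)+\E u^*F'\big((1+\E)M\big)\le(1+\E q)F(u^*),
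\]
and so
\[
-\Delta v=(1+\E)\lambda^*fF(u^*)\ \ge\ \frac{1+\E}{1+\E q}\,\lambda^*fF(v).
\]
Since $\frac{1+\E}{1+\E q}>1$, this contradicts Proposition \ref{super}.

For the second inequality, note that $\inf_\Omega f$ and $\int_\Omega f\phi_\Omega\,dx$ are both at most $\sup_\Omega f$. Also $B_F\le C_F$, because $t/F(t)\le\int_0^t ds/F(s)$. Thus the maximum in (\ref{estimate}) is at most $1/B_F$.
\end{proof}

\begin{remark}
The first inequality in (\ref{estimate}) used only the linearity of $-\Delta$ and Proposition \ref{super}. Symmetry of the operator played no part. That inequality therefore holds also for every uniformly elliptic operator $-{\rm div}(A(x)\nabla u)+c(x)\cdot\nabla u$ with coefficients smooth on $\overline\Omega$.
\end{remark}

\section{Optimality of the estimate on radial domains}

We now show that profiles concentrated on a thin shell come arbitrarily close to equality in the first inequality of (\ref{estimate}). In particular, none of the constants in Corollary \ref{models} can be increased, in any dimension.

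\begin{thm}
Let $F$ be a strictly convex regular or singular nonlinearity, and let $\Omega$ be the unit ball of $\IR^N$, $N\ge1$. There are smooth radial profiles $f_\rho$, $0<\rho<1$, whose extremal solutions $u^*_\rho$ satisfy
\[
\lim_{\rho\nearrow1}\|u^*_\rho\|_{L^\infty}=(F')^{-1}\Big(\frac1{B_F}\Big).
\]
In particular, $u^*_\rho$ is classical for $\rho$ close to $1$.
\end{thm}

\begin{proof}
Put $\tau:=(F')^{-1}(1/B_F)$ and $h(t):=t/F(t)$. With $h(a_F):=0$, the function $h$ is continuous on the compact interval $[0,a_F]$ of the extended real line. At any maximum point of $h$ we have $F'=1/B_F$, so by strict convexity $\tau$ is the only one. Consequently
\begin{equation}\label{peak}
h(t_n)\to B_F\quad\hbox{implies}\quad t_n\to\tau .
\end{equation}

Let $\Gamma(r):=\int_r^1s^{1-N}ds$. For a radial H\"older continuous function $g$, the solution of $-\Delta w=g$ with zero boundary values is
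\begin{equation}\label{green}
w(r)=\int_0^1\Gamma(\max\{r,s\})\,g(s)\,s^{N-1}ds .
\end{equation}
Write $\gamma:=\Gamma(\frac12)$. Given $\rho\in(0,1)$, define $b\in(\frac12,1)$ by $\Gamma(b)=\rho\gamma$. Choose a smooth radial $f_\rho\ge0$, supported in $\{\frac12\le r\le b\}$, with $\gamma\int_0^1f_\rho(s)s^{N-1}ds=1$. For $s\in[\frac12,b]$ we have
\begin{equation}\label{kernel}
\Gamma(\max\{r,s\})\le\gamma\quad(0\le r\le1),\qquad
\Gamma(\max\{r,s\})\ge\rho\gamma\quad(0\le r\le b).
\end{equation}

We first bound $\lambda^*$ from below. The function $w$ given by (\ref{green}) with $g=f_\rho$ satisfies $0\le w\le1$. Hence
\[
-\Delta(\tau w)=\tau f_\rho=B_Ff_\rho F(\tau)\ge B_Ff_\rho F(\tau w),
\]
and Proposition \ref{super} gives $\lambda^*\ge B_F$.

Next let $0<\lambda<\lambda^*$. The minimal solution $u_\lambda$ is unique, hence radial. Put
\[
m:=\|u_\lambda\|_{L^\infty},\qquad
I:=\lambda\gamma\int_0^1f_\rho(s)F(u_\lambda(s))\,s^{N-1}ds .
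\]
By (\ref{green}) and (\ref{kernel}), we have $m\le I$, and $u_\lambda\ge\rho I\ge\rho m$ on $[0,b]$. Inserting the last bound in the definition of $I$ gives $m\ge\rho I\ge\rho\lambda F(\rho m)$, that is, $h(\rho m)\ge\rho^2\lambda$. Letting $\lambda\nearrow\lambda^*$, we obtain
\[
B_F\ \ge\ h\big(\rho\|u^*_\rho\|_{L^\infty}\big)\ \ge\ \rho^2\lambda^*\ \ge\ \rho^2B_F .
\]
By (\ref{peak}), $\rho\|u^*_\rho\|_{L^\infty}\to\tau$ as $\rho\nearrow1$. Since $\tau<a_F$, both assertions follow.
\end{proof}

\end{document}
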